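\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\usepackage{bm}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{How hot can a deposit of arbitrary shape become\\
in thin-layer electrodeposition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohmic heat is known to add little buoyancy at a flat growth front. Stringy
deposits, which concentrate the current at a few tips, have remained an open
case. We derive temperature bounds that hold for all morphologies. Consider a
cell of thickness $h$ at voltage $V$, with electrical and thermal
conductivities $\sigma$ and $\lambda$. In a uniform solution at rest, no
deposit that spans the gap and keeps a distance $L$ from the anode raises the
temperature by more than $(\sigma V^2/\pi^2\lambda)(h/L)\ln(L/h)$, to leading
order in $h/L$. A straight string shows that the prefactor is optimal, and no
incompressible flow can increase the order. We extend the bounds to thin
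branches and depleted layers, and we bound the thermally driven flow itself.
\end{abstract}

\maketitle

\section{Introduction}

Metal deposits grown from a thin layer of salt solution take many forms
\cite{sagues}, and the form depends on the motion of the liquid. This motion is
driven by electric forces at the tips \cite{fleury} and by the buoyancy that
comes with concentration differences \cite{huth,chazalviel}. Schr\"oter et
al.~\cite{schroeter} examined a third source, the ohmic heat. From infrared
images of a flat growth front they found that temperature supplies about 2\% of
the density contrast at the cathode and 4\% at the anode. They noted that the
outcome might be very different for stringy deposits \cite{trigueros}, where
the local current density is high.

The problem has since been treated numerically, for idealized thin cells
\cite{barvinschi} and for copper plating \cite{hussein}. Such calculations deal
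with one geometry at a time. The classical statement that holds in any geometry
is Kohlrausch's limit $\sigma V^2/8\lambda$ on the steady temperature rise of a
conductor at rest, cooled only by isothermal electrodes
\cite{kohlrausch,cimatti}. For the solution and voltage of
Ref.~\cite{schroeter} it is about 75\,K. This would outweigh the entire
concentration contrast, and the limit is no smaller in a thinner cell. Bounds
based on the total power \cite{plakhotnik} have to allow for all of that power
being released at one tip.

Here we show that the worst case over all morphologies is smaller than
Kohlrausch's limit by a factor of order $(h/L)\ln(L/h)$, and we find the
constant. The reason is that a tip is screened by the metal that connects it to
the cathode. We know of no earlier bound of this kind. The tools are
established ones: hyperbolic symmetrization of condensers \cite{gehring},
Beurling's estimate \cite{garnett}, weighted inequalities of Fefferman--Phong
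type \cite{fefferman}, and De Giorgi's iteration \cite{lsu}. Exponential
moments of the temperature have been used for thermistors \cite{xu}, and
estimates uniform in an incompressible flow for explosion problems
\cite{berestycki}.

Section~\ref{ch:model} defines the model and Sec.~\ref{ch:results} states the
results. They are derived and applied in Sec.~\ref{ch:discussion}, with three
technical steps left to the appendix.

\section{Model}
\label{ch:model}

The cell is the box $0<x<W$, $0<y<L_0$, $|z|<h/2$, with area $A=WL_0$. The
anode $y=0$ has potential $V$. The metal, which consists of the cathode
$y\ge L_0$ and the deposit, has potential $0$. The other walls are insulating.
At each instant the potential and the heat density obey
\begin{equation}
\nabla\cdot(\tilde\sigma\nabla\phi)=0,\qquad q=\tilde\sigma|\nabla\phi|^2 .
\label{eq:phi}
\end{equation}
We neglect the heat of reaction, which is about 4\% of the electrical power in
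Ref.~\cite{schroeter}.

Let $K$ be a closed connected set in the $(x,y)$ plane that contains the
cathode. It may change arbitrarily in time, provided that it stays in $y\ge L$,
where $L>2h$. We call the deposit {\it ideal} if the metal fills the prism over
$K$ and $\tilde\sigma$ equals a constant $\sigma$ elsewhere. Its potential and
heat density are written $\phi_0(x,y)$ and $q_0$.

A {\it general} deposit is any three-dimensional body inside that prism, in a
solution with any conductivity $0<\tilde\sigma(x,y,z,t)\le\sigma$. Its
departure from the ideal case is measured by one voltage,
\begin{equation}
\eta=\max|\phi-\phi_0| ,
\end{equation}
where the maximum is over the cell and the run. If $\tilde\sigma=\sigma$ outside
the prism, the maximum principle shows that $\eta$ is the largest potential
inside it. It is then the voltage lost in the growth zone, for example across
a depleted layer.

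The temperature increase $\theta$ starts from zero and obeys
\begin{equation}
\tilde C(\partial_t\theta+\bm u\cdot\nabla\theta)
=\nabla\cdot(\tilde\lambda\nabla\theta)+q
\label{eq:heat}
\end{equation}
in the gap and the plates, which extend laterally without limit. The flow
$\bm u$ is incompressible and confined to the cell. The gap layer has heat
capacity $C$ per volume and, except in Result~4, conductivity $\lambda$. We
call the plates {\it matched} if they are half spaces with the same $C$ and
$\lambda$. Since $\theta\ge0$, a bound on $\theta$ also bounds all temperature
differences. Boundaries are taken piecewise smooth, with slits allowed, and
flows bounded. No estimate depends on the degree of this regularity.

Dirichlet's principle with the trial potential $V(1-y/L)_+$ shows that the
total power never exceeds $P=\sigma hV^2W/L$. We also put
\begin{equation}
p=\frac{4\sigma hV^2}{\pi L},\quad
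\theta_1=\frac{p}{4\pi\lambda}=\frac{\sigma V^2h}{\pi^2\lambda L},\quad
n=\frac{\pi W}{2L}.
\end{equation}
The letter $c$ denotes constants that depend only on $W/L$ and on the ratios of
the heat capacities.

\section{Results}
\label{ch:results}

Although $q_0$ diverges at a sharp tip, the heat released near any point has a
limit that does not depend on the shape.

{\it Result 1.} For every ideal deposit, the power dissipated in any vertical
cylinder of radius $r<L/2$ satisfies
\begin{equation}
Q(r)\le Q_*(r)=\min\Big\{P,\ \frac{p\,r}{1-2r/L}\Big\}.
\label{eq:Q}
\end{equation}
The factor $4/\pi$ in $p$ cannot be reduced.

This is shown in Sec.~\ref{ch:power}. We set $Q_*=P$ for $r\ge L/2$. Let
$G(r,z)$ be the steady temperature at distance $r$ from a vertical rod that
spans the gap and releases unit power.

{\it Result 2.} For every ideal deposit and every growth history, with
$\bm u=0$,
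\begin{equation}
\theta(x,y,z,t)\le\int_0^\infty G(r,z)\,dQ_*(r).
\label{eq:general}
\end{equation}
For matched plates this gives
\begin{equation}
\theta\le\Theta_0=\theta_1\Big[\ln\Big(1+n+\frac{\pi W}{h}\Big)+1+n\Big].
\label{eq:Theta0}
\end{equation}
Conversely, the tip of a straight string at rest reaches
\begin{equation}
\theta\ge\xi\,\theta_1\ln(10L/h)
\label{eq:lower}
\end{equation}
in the steady state. Here $\xi$ is independent of $h$ and tends to 1 as $W/L$
and $L_0/L$ grow. For finite plates of conductivities $\lambda_1,\lambda_2$,
cooled at their outer faces, both bounds keep their leading terms as $h\to0$,
with $\lambda$ replaced by $(\lambda_1+\lambda_2)/2$.

The single string is therefore the hottest morphology to leading order
(Sec.~\ref{ch:ideal}). Section~\ref{ch:real} treats general deposits.

{\it Result 3.} Take matched plates and $\bm u=0$. Let $\theta_a$ be $\theta$
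averaged with a three-dimensional Gaussian of standard deviation $a$. For every
general deposit,
\begin{equation}
\sqrt{\theta_a}\le\sqrt{\Theta_0}+0.9\,\eta\sqrt{\frac{\sigma h}{\lambda a}} .
\label{eq:blur}
\end{equation}
Suppose further that $\tilde\sigma=\sigma$, and that each point of $K$ is
within horizontal distance $h$ of the center of a metal ball of radius $bh$.
Then
\begin{equation}
\eta\le c_b\,V\sqrt{h/L},
\label{eq:eta}
\end{equation}
where $c_b$ depends only on $b$.

For fixed $b$ and $a=h$, the leading term of the bound is still
$\theta_1\ln(L/h)$. Branches thus need not span the gap.

Finally we admit convection (Sec.~\ref{ch:flow}). Let $\bm u_T$ be the creeping
flow driven by the thermal buoyancy $\gamma g\theta\,\bm e_z$, where
$\gamma=-\partial\rho/\partial T$. The viscosity $\mu$ is constant and there is
no slip on any solid.

{\it Result 4.} Let the plates be half spaces, let $\bm u$ be any
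incompressible flow, and allow any $\tilde\lambda(x,y,z,t)\ge\lambda$, which
covers glass and the deposited metal. There is a constant $c$ such that, with
\begin{equation}
\sqrt\Theta=\sqrt{\min\{\Theta_0,c\,\theta_1\}}+2\eta\sqrt{\sigma/\lambda},
\label{eq:Theta}
\end{equation}
the following holds for every general deposit. The mean of $\theta$ over any
part of the gap of volume $\Omega$ obeys
\begin{equation}
\bar\theta\le\frac{\Theta}{3}\ln\Big(1+\frac{12Pt}{\Theta C\Omega}\Big).
\label{eq:mean}
\end{equation}
The root mean square of $\bm u_T$ over the cell and the run obeys
\begin{equation}
u_{\rm rms}\le\frac{\gamma gh^3}{70\mu}\sqrt{\frac{P\Theta}{\lambda Ah}} .
\label{eq:urms}
\end{equation}
For an ideal deposit one has, at every point,
\begin{equation}
\theta\le c\,\theta_1\ln\Big(2+\frac{\lambda Wt}{Ch^3}\Big).
\label{eq:point}
\end{equation}
If in addition $\tilde\lambda=\lambda$, $\tilde C=C$ and $|\bm u|\le U$, then
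\begin{equation}
\theta\le\frac{\Theta_0}{1-B},\quad
B=\frac{CUh}{8\lambda}\Big[2+\ln\Big(1+\frac{4A}{\pi h^2}\Big)\Big],
\label{eq:slow}
\end{equation}
whenever $B<1$.

As $h\to0$ at fixed $t$, the right side of Eq.~(\ref{eq:point}) has the same
order as the temperature of the string. Hence $\theta_1\ln(L/h)$ is the exact
order of the worst case over all ideal deposits and all flows together.

\section{Discussion and conclusions}
\label{ch:discussion}

\subsection{Heat released near the deposit}
\label{ch:power}

Pockets of liquid enclosed by metal carry no current and can be ignored. The
remaining liquid is simply connected, because $K$ is connected. It is bounded
by two equipotentials and two insulating walls. Reflect it repeatedly in the
side walls, and let $\psi$ be the harmonic conjugate of $\phi_0$. Then
$f=\phi_0+i\psi$ maps the extended liquid conformally onto the strip
$0<\phi_0<V$. The Jacobian is $|\nabla\phi_0|^2$, so the power released in a
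disc is at most $\sigma h$ times the area of its image.

Let the disc have radius $r$ and its center at $y=d>r$. Let $v$ be the bounded
function in $y>0$ that is 1 on the disc, 0 on the anode and harmonic in
between, with the deposit disregarded. This is the potential of a cylinder
facing a plane, so
\begin{equation}
\int|\nabla v|^2=\frac{2\pi}{M},\qquad e^M=\frac{d+\sqrt{d^2-r^2}}{r}.
\label{eq:M}
\end{equation}
Restrict $v$ to the liquid, carry it to the $f$ plane, and reflect it evenly in
$\phi_0=0$. The Dirichlet integral is conformally invariant. We therefore
obtain a function on the strip $|\phi_0|<V$ with Dirichlet integral
$D\le4\pi/M$. Its sets $\{v>s\}$, $s>0$, are bounded and keep away from the
edges of the strip.

Give this strip the hyperbolic metric $|df|/\varrho$, where
$\varrho=(4V/\pi)\cos(\pi\phi_0/2V)$. The curvature is $-4$, so a set of area
$S$ has a perimeter $\ell$ with $\ell^2\ge4\pi S+4S^2$ \cite{osserman}. Let
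$S(s)$ and $\ell(s)$ refer to $\{v>s\}$, and let $S_1$ be the hyperbolic area
of $\{v=1\}$. The coarea formula and two uses of the Cauchy--Schwarz inequality
give
\begin{align}
D&\ge\int_0^1\frac{\ell^2\,ds}{|S'|}
\ge\Big[\int_0^1\frac{|S'|\,ds}{\ell^2}\Big]^{-1}\nonumber\\
&\ge\Big[\int_{S_1}^\infty\frac{dS}{4\pi S+4S^2}\Big]^{-1}
=\frac{4\pi}{\ln(1+\pi/S_1)} .
\end{align}
Hence $S_1\le\pi/(e^M-1)$. The Euclidean area of $\{v=1\}$ is at most
$(4V/\pi)^2S_1$, and the image of the disc is half of that set. Since
$e^M-1\ge2(d-r)/r$,
\begin{equation}
Q(r)\le\frac{8}{\pi}\,\frac{\sigma hV^2}{e^M-1}
\le\frac4\pi\,\frac{\sigma hV^2r}{d-r}.
\end{equation}
This proves Eq.~(\ref{eq:Q}) for $d\ge L-r$.

For the remaining discs, continue $\phi_0-V$ as an odd function of $y$. Then
$|\nabla\phi_0|^2$ is subharmonic in $|y|<L$. Its integral over the disc is
therefore a subharmonic function of the center in $|d|<L-r$. This function is
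continuous up to the edges, periodic in $x$ and even in $d$. Its maximum thus
lies on $d=L-r$, where the bound is known. Discs with $d<-(L-r)$ miss the cell.

For optimality, take the string $x=W/2$, $y\ge L$, with $W,L_0\ge2L$. In polar
coordinates $r\le L$, $0<\chi<2\pi$ about its tip,
$\phi_0=\sum_{m\ge1}a_mr^{m/2}\sin(m\chi/2)$. By orthogonality,
\begin{equation}
Q(r)=\frac{\pi\sigma h}{2}\sum_m ma_m^2r^m\ge\xi\,p\,r,\qquad
\xi=\frac{\pi^2La_1^2}{8V^2}.
\label{eq:Qstring}
\end{equation}
In an unbounded cell the potential is
$(2V/\pi)\,{\rm Re}\arccos(\zeta/L)$, with $\zeta=y+i(x-W/2)$. This gives
$a_1=(2V/\pi)\sqrt{2/L}$ and $\xi=1$. The potentials of the finite and the
unbounded cell agree on the anode and on the string. They differ by at most $V$
on the half circle $|\zeta|=R=\min\{W/2,L_0\}$. By the maximum principle they
differ by $O(VL/R)$ for $r\le L$, so $\xi\to1$ as $R/L\to\infty$.

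\subsection{Temperature field of an ideal deposit}
\label{ch:ideal}

Let $\Gamma(r,z,t)\ge0$ be the response to a unit heat pulse from the rod, so
that $G=\int_0^\infty\Gamma\,dt$. It decreases with $r$. To see this, take any
vertical plane that misses the rod. On the side containing the rod, $\Gamma$
minus its mirror image solves the heat equation, vanishes on the plane and
starts nonnegative. It therefore stays nonnegative.

Center the cylinders on the point of observation. The heat released a time $t'$
earlier contributes to $\theta$ at the rate
\begin{equation}
\int\Gamma\,dQ=\int Q\,|\partial_r\Gamma|\,dr\le\int\Gamma\,dQ_* ,
\end{equation}
whatever the shape was at that time. Integration over $t'$ gives
Eq.~(\ref{eq:general}).

For matched plates,
\begin{gather}
G(r,z)\le G(r,0)=\frac{\arsinh(h/2r)}{2\pi\lambda h}\le\frac1{4\pi\lambda r},
\label{eq:G}\\
p\!\int_0^R\!G(r,0)\,dr
=\theta_1\Big[\frac{2R}{h}\arsinh\frac{h}{2R}+\arsinh\frac{2R}{h}\Big].
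\label{eq:intG}
\end{gather}
Put $s=2r/L$. Then $dQ_*=p\,dr/(1-s)^2$ up to $s_*=n/(1+n)$, and $dQ_*=0$
beyond. We use Eq.~(\ref{eq:intG}) for the part $p\,dr$ and Eq.~(\ref{eq:G})
for the rest:
\begin{equation}
\frac{\theta}{\theta_1}\le1+\arsinh\frac{s_*L}{h}
+\int_0^{s_*}\frac{2-s}{(1-s)^2}\,ds .
\end{equation}
The integral equals $n+\ln(1+n)$. With $\arsinh X\le\ln(1+2X)$ we obtain
Eq.~(\ref{eq:Theta0}).

For the string, Eq.~(\ref{eq:Qstring}) and the monotonicity of $G$ give a steady
tip temperature of at least $\xi p\int_0^LG(r,0)\,dr$. For $R=L>2h$ the first
term in the bracket of Eq.~(\ref{eq:intG}) exceeds $\ln2.5$ and the second
exceeds $\ln(4L/h)$. This proves Eq.~(\ref{eq:lower}). At a finite time the
point kernel $1/4\pi\lambda|\bm x|$ is multiplied by
${\rm erfc}(|\bm x|/\sqrt{4\kappa t})$, with $\kappa=\lambda/C$. The
temperature is then lower by at most $P/(4\pi\lambda\sqrt{\pi\kappa t})$, which
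is $O(\theta_1)$ as $h\to0$. Finite plates are treated in the appendix.

\subsection{Depleted layers and thin branches}
\label{ch:real}

The difference $\phi-\phi_0$ vanishes on the metal and on the anode. Multiply
Eq.~(\ref{eq:phi}) by $(\phi-\phi_0)v^2$, where $v$ is now arbitrary, and
integrate:
\begin{equation*}
\int qv^2=\int\tilde\sigma v\,\nabla\phi\cdot
\big[v\nabla\phi_0-2(\phi-\phi_0)\nabla v\big].
\end{equation*}
The Cauchy--Schwarz inequality and $\tilde\sigma\le\sigma$ yield
\begin{equation}
\Big(\!\int\! qv^2\Big)^{\frac12}\le\Big(\!\int\! q_0v^2\Big)^{\frac12}
+2\eta\Big(\sigma\!\int_{\rm gap}\!|\nabla v|^2\Big)^{\frac12}.
\label{eq:stab}
\end{equation}
For the heat released a time $t'$ earlier, choose $v^2$ to be the averaged heat
kernel about the point of observation,
\begin{equation*}
v^2=\frac{e^{-|\bm x|^2/4\tau}}{C(4\pi\tau)^{3/2}},\qquad
\tau=\kappa t'+\frac{a^2}{2}.
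\end{equation*}
Then $\iint qv^2=\theta_a$, and $\iint q_0v^2\le\Theta_0$ by Result~2. The
integral of $|\nabla v|^2$ over a horizontal plane at distance $z$ is
$(1+X)e^{-X}/(4C\tau\sqrt{4\pi\tau})$, with $X=z^2/4\tau$. Since
$(1+X)e^{-X}\le1$,
\begin{equation*}
\int_0^\infty dt'\int_{\rm gap}|\nabla v|^2\le\frac{h}{\sqrt{8\pi}\,\lambda a}.
\end{equation*}
Minkowski's inequality in $t'$ now gives Eq.~(\ref{eq:blur}), because
$2(8\pi)^{-1/4}<0.9$.

Next we use Beurling's estimate \cite{garnett}. Suppose a connected set joins
the center of a disc of radius $L$ to its rim. A function that vanishes on the
set, is harmonic elsewhere and is at most $V$ cannot exceed
$(4V/\pi)\arctan\sqrt{\delta/L}$ at distance $\delta$ from the center. Thus at
distance $\delta$ from $K$,
\begin{equation}
\phi_0\le(4V/\pi)\sqrt{\delta/L}.
\label{eq:beurling}
\end{equation}

Under the assumptions of Eq.~(\ref{eq:eta}), $\phi$ equals $\eta$ at some point
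of the prism. Take a metal ball within horizontal distance $h$ of that point,
and the vertical cylinder of radius $2h$ around the ball. Side walls are again
removed by reflection. In the cylinder $\phi\le\eta+\eta'$, with
$\eta'=(4V/\pi)\sqrt{2h/L}$. Let $H$ be harmonic there, equal to 1 on the ball
and 0 on the mantle, with no flux through the plates. By scaling and Harnack's
inequality, $H\ge H_b>0$ within distance $h$ of the axis, where $H_b$ depends
only on $b$. As $\phi$ is subharmonic, $\phi\le(\eta+\eta')(1-H)$. Hence
$\eta\le(\eta+\eta')(1-H_b)$ and $\eta\le\eta'/H_b$, which is
Eq.~(\ref{eq:eta}).

\subsection{Heat transport by the flow}
\label{ch:flow}

The estimates for arbitrary flows rest on the inequality
\begin{equation}
\int qv^2\le\Theta\,E[v],\qquad E[v]=\lambda\int|\nabla v|^2,
\label{eq:hardy}
\end{equation}
which holds at each instant for all $v$ decaying at infinity. To prove it, let
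$\vartheta$ be the Newtonian potential solving
$-\lambda\nabla^2\vartheta=q_0\omega$, with a weight $\omega>0$. Completing the
square gives
\begin{equation}
\int q_0\frac{\omega}{\vartheta}\,v^2
=\lambda\int\nabla\vartheta\cdot\nabla\frac{v^2}{\vartheta}\le E[v].
\label{eq:picone}
\end{equation}
For $\omega=1$, Result~2 gives $\vartheta\le\Theta_0$. For
$\omega=\phi_0^{-1/2}$, the appendix shows that $\vartheta\le c\,\theta_1\omega$
in the liquid. Together with Eq.~(\ref{eq:stab}) this proves
Eq.~(\ref{eq:hardy}).

Put $\beta=3/\Theta$, $w=e^{\beta\theta/2}-1$ and
$\Phi=(e^{\beta\theta}-1)/\beta-\theta\ge0$. Multiply Eq.~(\ref{eq:heat}) by
$e^{\beta\theta}-1=w^2+2w$ and integrate over space. The advection term
vanishes by incompressibility. Conduction removes at least $(4/\beta)E[w]$, and
the source adds at most $\Theta E[w]+2\sqrt{P\Theta E[w]}$. Thus
\begin{equation}
\frac{d}{dt}\int\tilde C\Phi\le-\frac{\Theta}{3}E[w]+2\sqrt{P\Theta E[w]} .
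\end{equation}
The right side is at most $3P$, and also at most $6P-\Theta E[w]/6$. Since
$\int\tilde C\theta\le Pt$,
\begin{equation}
\int\tilde C(e^{\beta\theta}-1)\le\frac{12Pt}{\Theta},\quad
\int_0^tE[w]\,dt'\le\frac{36Pt}{\Theta}.
\label{eq:exp}
\end{equation}
Jensen's inequality turns the first estimate into Eq.~(\ref{eq:mean}). The
appendix derives Eq.~(\ref{eq:point}) from both.

Multiplying Eq.~(\ref{eq:heat}) by $\theta$ instead, and using
$\int q\theta\le\sqrt{P\Theta E[\theta]}\le(P\Theta+E[\theta])/2$, we find
\begin{equation}
\int_0^tE[\theta]\,dt'\le P\Theta t .
\label{eq:grad}
\end{equation}
This controls $\bm u_T$. Extend $\bm u_T$ by zero into the solids, and let
$\|\cdot\|$ be the $L^2$ norm over the gap. From the horizontal velocity
subtract the parabolic profile that carries the same flux, and let $\bm\Psi$ be
the integral of the remainder from $-h/2$ to $z$. The flux is divergence free,
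so the vertical velocity is $-\nabla\cdot\bm\Psi$. The energy balance of the
Stokes equation becomes
\begin{equation}
\mu\|\nabla\bm u_T\|^2=\gamma g\int\nabla\theta\cdot\bm\Psi .
\end{equation}
Both $\bm\Psi$ and $\partial_z\bm\Psi$ vanish on the plates. The lowest
eigenvalue of a clamped beam then gives
$\|\bm\Psi\|\le(h/4.73)^2\|\partial_z^2\bm\Psi\|$. The shear of the parabola is
orthogonal to that of the remainder, so
$\|\partial_z^2\bm\Psi\|\le\|\nabla\bm u_T\|$. Also
$\|\bm u_T\|\le(h/\pi)\|\nabla\bm u_T\|$ and $4.73^2\pi>70$. Therefore
$\|\bm u_T\|\le\gamma gh^3\|\nabla\theta\|/70\mu$, and Eq.~(\ref{eq:grad})
gives Eq.~(\ref{eq:urms}).

For Eq.~(\ref{eq:slow}), let $\theta_m$ be the maximum of $\theta$ up to time
$t$. Treat advection as the source $-C\nabla\cdot[\bm u(\theta-\theta_m/2)]$,
where the bracket has modulus at most $U\theta_m/2$. The modulus of the
gradient of the heat kernel integrates in time to $1/4\pi\lambda|\bm x|^2$.
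Hence
\begin{equation*}
\theta_m\le\Theta_0+\frac{CU\theta_m}{8\pi\lambda}
\max_{\bm x}\int_{\rm cell}\frac{d^3x'}{|\bm x-\bm x'|^2}.
\end{equation*}
The integral can only grow if the cell is replaced by a cylinder of the same
height and base area centered on $\bm x$. For the cylinder it equals
$\pi\int_{-h/2}^{h/2}\ln(1+A/\pi z^2)\,dz$, which is at most
$\pi h[2+\ln(1+4A/\pi h^2)]$. So $\theta_m\le\Theta_0+B\theta_m$.

\subsection{Consequences for the convection rolls}

The densities reported in Ref.~\cite{schroeter} for 0.1\,M $\rm ZnSO_4$ give a
cathodic contrast $\Delta\rho=16.6$\,mg/cm$^3$ and
$\gamma=0.30$\,mg/(cm$^3$K). We treat $\gamma$ as constant. The ratio of
thermal to solutal density contrast is then at most
$\varepsilon=\gamma\max\theta/\Delta\rho$.

We take $V=20$\,V and $L_0=4$\,cm from that experiment and choose
$\sigma=0.9$\,S/m and $W=8$\,cm. A flat front then draws 470\,mW at the start
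and 620\,mW at $L=3$\,cm, close to the reported 470 and 650\,mW.
Table~\ref{tab} lists the bounds for matched plates. It does not describe the
Teflon and foil cell used for the infrared images, which requires its own $G$
in Eq.~(\ref{eq:general}).

\begin{table}[htbp]
\caption{Bounds for $V=20$\,V, $L=3$\,cm, $\lambda=0.6$\,W/(m\,K),
$C=4.2$\,J/(cm$^3$K) and $\mu=0.8$\,mPa\,s. The first row is a lower bound for
an unbounded cell. The others are upper bounds for all morphologies. The values
of $U$ and $\eta$ are illustrative, and the last row uses $\Theta_0$ in
Eq.~(\ref{eq:Theta}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$h$ (mm) & 0.10 & 0.25 & 0.65\\
\hline
string tip (K) & 1.6 & 3.5 & 8.0\\
$\Theta_0$ (K) & 2.7 & 6.2 & 14.7\\
$\varepsilon$ from $\Theta_0$ (\%) & 4.8 & 11.1 & 27\\
$\theta$ for $U=100\,\mu$m/s (K) & 3.1 & 8.6 & 41\\
$\theta_a$ for $a=h$, $\eta=1$\,V (K) & 7.5 & 13 & 25\\
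$u_{\rm rms}$ for $\eta=1$\,V ($\mu$m/s) & 0.16 & 2.9 & 65\\
\end{tabular}
\end{ruledtabular}
\end{table}

In a 0.1\,mm cell at 20\,V, no ideal deposit brings $\varepsilon$ above 5\%, or
above 6\% with flows up to 100\,$\mu$m/s. The conclusion drawn for a flat front
thus extends to every such morphology. In a wide 0.65\,mm cell, a long string
at rest lowers the density at its tip by more than 14\% of $\Delta\rho$. For
thick cells the reservation of Ref.~\cite{schroeter} is therefore justified.

The dependence on $\eta$ cannot be dropped. Insulate the flanks of a thin
string in an unbounded cell, and leave a bare cylindrical tip of radius $h/2$.
The string lies on a field line of the cylinder potential $v$ of
Sec.~\ref{ch:power}, so $\phi=V(1-v)$ exactly. For $h\ll L$ the field near the
tip is $V/Mr$, with $M\simeq\ln(4L/h)$. To leading order, Eq.~(\ref{eq:G})
gives the steady tip temperature
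\begin{equation}
\frac{\sigma V^2}{\lambda M^2}\int_0^1\frac{\arsinh X}{X}\,dX
\approx\frac{0.96\,\sigma V^2}{\lambda\ln^2(4L/h)} .
\end{equation}
The factor $h/L$ has disappeared, and the tip gains about 11\,K even at
$h=0.1$\,mm.

In a thin cell, then, a high current density at the tips does not by itself
produce strong heating. A sizable $\eta$ is needed as well. We have not
calculated $\eta$ for a depleted or enriched solution, which would require the
concentration field. Nor have we treated the temperature dependence of the
viscosity, or the effect of $\bm u_T$ on the later growth.

\section{Appendix}

{\it Finite plates.} Let $\hat G(k,z)$ be the horizontal Fourier transform of
$G$. In the gap $\lambda(k^2\hat G-\partial_z^2\hat G)=1/h$. Plate $i$ draws the
flux $Y_i(k)\hat G$. Here $Y_i$ is positive, continuous and independent of $h$,
and $Y_i/\lambda_ik\to1$ exponentially for large $k$. The maximum principle
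gives $0\le\hat G\le1/\lambda hk^2$. Hence $|\partial_z^2\hat G|\le1/\lambda h$,
and since $\hat G$ has an interior maximum it varies by at most $h/2\lambda$
across the gap. Integrating the equation over the gap shows that
\begin{equation*}
\Big|\hat G-\frac1{\lambda hk^2+Y_1+Y_2}\Big|\le\frac h{2\lambda}.
\end{equation*}
We use this for $k<1/h$, and $\hat G\le1/\lambda hk^2$ beyond. As $h\to0$,
\begin{equation*}
\int_0^\infty\! G\,dr=\int_0^\infty\!\frac{\hat G\,dk}{2\pi}
=\frac{\ln(L/h)}{2\pi(\lambda_1+\lambda_2)}+O(1),
\end{equation*}
while $\int_0^\infty Gr\,dr=\hat G(0,z)/2\pi$ stays bounded. The slope of $Q_*$
is $p[1+O(r/L)]$ for all $r$. The lower bound $\xi p\min\{r,L\}$ for the string
has slope $\xi p[1+O(r/L)]$. The last statement of Result~2 follows.

{\it The weight $\omega=\phi_0^{-1/2}$.} Fix a point $\bm x$ in the liquid. Let
$\delta$ be its distance from $K$, or $L$ if that is smaller. Define
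$m(r)=\int|\nabla\phi_0|^2\phi_0^{-1/2}\,dx\,dy$ over the part of the cell
within horizontal distance $r$ of $\bm x$. Then
\begin{equation}
\vartheta(\bm x)\le\frac{\sigma h}{4\pi\lambda}
\int_0^\infty\frac{m(r)}{r^2}\,dr .
\label{eq:m}
\end{equation}
After the reflections of Sec.~\ref{ch:power}, $\phi_0$ is positive and harmonic
within distance $\delta$ of $\bm x$. Harnack's inequality and
Eq.~(\ref{eq:beurling}) give, for $r\le\delta/2$,
\begin{equation*}
m(r)\le c\,\phi_0(\bm x)^{3/2}\frac{r^2}{\delta^2}
\le cV^{3/2}\Big(\frac\delta L\Big)^{3/4}\frac{r^2}{\delta^2}.
\end{equation*}
For $\delta/2\le r\le L/2$, let $v$ fall linearly from 1 at radius $r$ to 0 at
radius $2r$. Testing Laplace's equation with $\phi_0^{1/2}v^2$ gives
\begin{equation*}
m(r)\le16\int\phi_0^{3/2}|\nabla v|^2\le cV^{3/2}(r/L)^{3/4}.
\end{equation*}
The last step uses Eq.~(\ref{eq:beurling}) if $r<L/4$, and $\phi_0\le2V$
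otherwise. The same bound holds for $r>L/2$, because in the variables
$(\phi_0,\psi)$ one finds $m(\infty)\le2V^{3/2}W/L$. The integral in
Eq.~(\ref{eq:m}) is therefore at most $cV^{3/2}L^{-3/4}\delta^{-1/4}$. By
Eq.~(\ref{eq:beurling}) this is at most $c(V^2/L)\phi_0(\bm x)^{-1/2}$. Hence
$\vartheta\le c\,\theta_1\omega$.

{\it The pointwise bound.} Harnack's inequality gives
$|\nabla\phi_0|\le2\phi_0/\delta$. By Eq.~(\ref{eq:beurling}),
$\phi_0|\nabla\phi_0|\le32V^2/\pi^2L$. Write
$q_0=\sigma\nabla\cdot(\phi_0\nabla\phi_0)$ and integrate by parts, using
$v^2\le2\int|v\,\partial_yv|\,dy$ on the anode. Measure length in units of $h$,
time in $Ch^2/\lambda$ and temperature in $\theta_1$. With norms now taken over
all space, the outcome is
\begin{equation}
\int q_0v^2\le c\,\|v\|\,\|\nabla v\| .
\label{eq:sub}
\end{equation}
For a level $s\ge0$ put $w_j=(\theta-s-1+2^{-j})_+$ and
\begin{equation*}
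J_j=\sup_{t'\le t}\|w_j\|^2+\int_0^t\|\nabla w_j\|^2\,dt' .
\end{equation*}
Multiply Eq.~(\ref{eq:heat}) by $w_{j+1}$ and integrate. Advection again drops
out. Since $w_{j+1}\le2^{j+1}w_j^2$, Eq.~(\ref{eq:sub}) gives
\begin{equation*}
J_{j+1}\le c\,2^j\Big(\iint w_j^2\Big)^{1/2}J_j^{1/2}.
\end{equation*}
Moreover $w_j^2\le2^{4j/3}w_{j-1}^{10/3}$, and the H\"older and Sobolev
inequalities give $\iint w_{j-1}^{10/3}\le cJ_{j-1}^{5/3}$. As
$J_j\le J_{j-1}$,
\begin{equation*}
J_{j+1}\le c\,4^jJ_{j-1}^{4/3}.
\end{equation*}
If $J_0$ is below a fixed constant, induction gives $J_{2j}\le16^{-3j}J_0$, and
so $\theta\le s+1$. Equation~(\ref{eq:exp}) remains valid with the choice
$\Theta=c\,\theta_1$, for which $\beta$ is a constant in these units. It shows
that $J_0\le c\,e^{-\beta s}N$, where $N$ is the dimensionless number
$\lambda Wt/Ch^3$ of Eq.~(\ref{eq:point}). The level $s=c\ln(2+N)$ therefore
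suffices, which proves Eq.~(\ref{eq:point}).

\end{document}
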